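\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\V{{\mathcal V}}
\def\E{{\rm E}}
\DeclareMathOperator{\im}{im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A spectral criterion for Koszul toric rings]
{A spectral criterion for Koszul toric rings and generic
subconfigurations of Veronese rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quadratic toric ring is Koszul in characteristic zero if
certain Markov chains, one for each multidegree of degree three, have no
eigenvalue strictly between $1/2$ and $1$. It follows that a Veronese ring
stays Koszul when any locally sparse set of its generators is removed. In a
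fixed number of variables and large degree, almost every set of monomials
that contains those close to the pure powers generates a Koszul algebra. So
does a very general space of forms whose dimension is any fixed positive
fraction of the total. No Gr\"obner basis is constructed.
\end{abstract}

\maketitle

\section*{Introduction}

By a {\em configuration} we mean a finite set $A\subset\ZZ^n$ lying on an
affine hyperplane that misses the origin. Over a field $K$, its {\em toric
ring} $K[A]$ is generated by the monomials $t^a$ with $a\in A$, each placed
in degree one. Its {\em toric ideal} $I_A$ is the kernel of the map
$K[y_a:a\in A]\to K[A]$ sending $y_a$ to $t^a$. We write $kA$ for the set
of sums of $k$ elements of $A$. Three properties have guided the study of
these rings:
\begin{itemize}
\item[(a)] $I_A$ is generated by quadrics;
\item[(b)] $K[A]$ is {\em Koszul}, that is, $K$ has a linear free
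resolution over $K[A]$;
\item[(c)] $I_A$ has a quadratic Gr\"obner basis.
\end{itemize}
One has (c) $\Rightarrow$ (b) $\Rightarrow$ (a), and neither arrow can be
reversed \cite{OH99}. Property (b) consists of infinitely many conditions,
and it is usually established by proving (c). That route is closed even in
some very natural cases, such as the Fano matroid \cite{BCLLM,DFMR}.

The basic test case is that of subsets of the Veronese configuration
$$
\V_d=\{v\in\ZZ_{\ge0}^n : v_1+\cdots+v_n=d\},\qquad n,d\ge2 .
$$
They correspond to monomial projections of the Veronese variety. Among the
subsets known to give Koszul rings are the following:
\begin{enumerate}
\item
configurations of Veronese type \cite[Theorem 14.2]{Stu};
\item
the multichains of a poset with chordal comparability graph \cite{OH17};
\item
the monomials of degree $d$ in a fixed monomial ideal generated in one
degree, for $d$ large \cite{CHTV};
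\item
the sets $\V_d\setminus\{v\}$, apart from one family of exceptions
\cite{Vu}.
\end{enumerate}
The last item shows how hard (b) is without special structure. For $n=d=3$
and $v=(1,1,1)$ one obtains the columns of
$$
\begin{pmatrix}
3&2&2&1&1&0&0&0&0\\
0&1&0&2&0&3&2&1&0\\
0&0&1&0&2&0&1&2&3
\end{pmatrix},
$$
the pinched Veronese. Its Koszul property was a question of Sturmfels,
answered by Caviglia \cite{Cav}. The extensions in \cite{CC,Tan,Vu} again
concern projections from a single point.

Here we show that, in characteristic zero, a large proportion of the points
of $\V_d$ can be removed, with no pattern at all, and the ring stays Koszul.
For instance, if $n$ is fixed and $d\to\infty$, then almost every subset of
$\V_d$ that contains the points within distance $O((\log d)^4)$ of the
vertices has a Koszul toric ring.

The tool is a sufficient condition for (b) that, once (a) is known, involves
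degree three only. The idea of deducing exactness from local eigenvalue
bounds is due to Garland \cite{Gar}. It was recast in terms of angles between
subspaces by Dymara and Januszkiewicz \cite{DJ}, and given its sharp form by
Kassabov \cite{Kas} and by Grinbaum-Reizes and Oppenheim \cite{GO}. We apply
it to the Koszul complex, where it has a short direct proof. The method has
limits. It does not give (b) in positive characteristic, and we do not know
when our configurations satisfy (c). Nor does it settle the quadratic form
of White's conjecture, which is (a) for matroids.

Section 1 proves the criterion (Theorem \ref{criterion}). Section 2 contains
the two main results, for the removal of a locally sparse set (Theorem
\ref{dense}) and for random subsets of $\V_d$ (Theorem \ref{random}).
Section 3 gives examples and an application to general, not necessarily
monomial, projections (Corollary \ref{general}).

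\section{A spectral criterion}

We begin with orthogonal projections of a finite-dimensional Euclidean
space. Call two of them, $Q$ and $Q'$, {\em separated} if all eigenvalues of
$D=(Q-Q')^2$ lie in $\{0\}\cup[3/4,1]$. In that case $1-Q$ and $1-Q'$ are
separated as well. The operator $D$ commutes with $Q$ and $Q'$, and it
equals $1-Q'Q$ on $\im Q'$. Hence, if $Q,Q'$ are separated and
$x\in\im Q'$, then
\begin{equation}\label{angle}
\|(1-Q')Qx\|^2=\langle D(1-D)x,x\rangle\le\tfrac14\langle Dx,x\rangle
=\tfrac14\|(1-Q)x\|^2 .
\end{equation}
The following lemma is a special case of Kassabov's estimate \cite{Kas}.

\begin{Lemma}\label{half}
Let $Q_1,\ldots,Q_m$ be orthogonal projections such that $Q_i,Q_{i+1}$ are
separated for all $i$, and $Q_iQ_j=Q_jQ_i$ for $|i-j|\ge2$. If $x\ne0$ is
fixed by $Q_2,\ldots,Q_m$ and orthogonal to $\bigcap_{i=1}^m\im Q_i$, then
$\|Q_1x\|^2<\frac12\|x\|^2$.
\end{Lemma}

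\begin{proof}
We use induction on $m$. For $m=1$ we have $Q_1x=0$. Let $m\ge2$, put
$U_j=\bigcap_{i\ge j}\im Q_i$, and let $F$ be the orthogonal projection onto
$U_2$. The operator $FQ_1$ is self-adjoint on $U_2$ and fixes $U_1$
pointwise, so it preserves $U_2\cap U_1^\perp$. Its quadratic form there is
$\|Q_1x\|^2$. It therefore suffices to show that $t<1/2$ whenever
$x\in U_2\cap U_1^\perp$ is a unit vector with $FQ_1x=tx$.

We may assume $t>0$, and $t<1$ because $x\notin U_1$. The vector $y=Q_1x-tx$
satisfies $\|y\|^2=t(1-t)>0$. It is orthogonal to $U_2$, and it is fixed by
$Q_3,\ldots,Q_m$ since these commute with $Q_1$. The induction hypothesis
for $Q_2,\ldots,Q_m$, followed by (\ref{angle}), gives
$$
\tfrac12\,t(1-t)<\|(1-Q_2)y\|^2=\|(1-Q_2)Q_1x\|^2
\le\tfrac14\|(1-Q_1)x\|^2=\tfrac14(1-t).
$$
Thus $t<1/2$.
\end{proof}

Let $A$ be a configuration and $w:A\to\RR_{>0}$ a weight function. For
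$u\in3A$, choose $(a,b,c)\in A^3$ with $a+b+c=u$ at random, with probability
proportional to $w(a)w(b)w(c)$. On real functions of the possible values of
$a$, define
$$
(T_uf)(v)=\E[\,f(b)\mid a=v\,].
$$
This Markov operator is self-adjoint for $\langle f,g\rangle=\E[f(a)g(a)]$.
Its eigenvalues lie in $[-1/2,1]$, because
$$
0\le\E\big[(f(a)+f(b)+f(c))^2\big]=3\langle f,f\rangle+6\langle f,T_uf\rangle .
$$

\begin{Theorem}\label{criterion}
Let $K$ have characteristic zero, and let $I_A$ be generated by quadrics.
Suppose that, for some weight function $w$, none of the operators $T_u$ with
$u\in3A$ has an eigenvalue in the open interval $(1/2,1)$. Then $K[A]$ is
Koszul.
\end{Theorem}

\begin{proof}
The Koszul property is unaffected by field extension, so we may take
$K=\RR$. Write $R=\RR[A]$ and $Y=R_1$. Identify a function $f$ on $A^k$ with
the tensor
$$
\sum w(a_1)\cdots w(a_k)\,f(a_1,\ldots,a_k)\;
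y_{a_1}\otimes\cdots\otimes y_{a_k}\in Y^{\otimes k},
$$
and use the $L^2$ inner product of the measure $w(a_1)\cdots w(a_k)$. For
$1\le j<k$, let $P_j$ be the conditional expectation given $a_j+a_{j+1}$ and
the other $k-2$ entries, and put $E_j=1-P_j$. These are orthogonal
projections, and $P_i,P_j$ commute for $|i-j|\ge2$. The image of $E_j$ is
the kernel of the map that multiplies the $j$th and $(j+1)$st factors into
$R_2$.

\smallskip
\noindent{\bf Step 1.} ($P_j$ and $P_{j+1}$ are separated.)
It suffices to treat $k=3$, and functions on the triples $(a,b,c)$ with a
fixed sum $u$. Then $\im P_1$ consists of the functions of $c$, and
$\im P_2$ of the functions of $a$. Each of $P_1,P_2$ acts on the image of
the other as $T_u$. So $(P_1-P_2)^2$ acts as $1-T_u^2$ on both images, and
it vanishes on the orthogonal complement of their sum. The eigenvalues of
$T_u$ lie in $[-1/2,1/2]\cup\{1\}$, which proves the claim.

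\smallskip
\noindent{\bf Step 2.} (The Koszul complex is exact.)
Put $W_i=\bigcap_{j<i}\im E_j\subset Y^{\otimes i}$. The Koszul complex of
the quadratic algebra $R$ has terms $W_i\otimes R$, and its differential
multiplies the last factor of $W_i$ into $R$; see \cite[Chapter 2]{PP}. It
is a linear complex of free $R$-modules. We need to show that it is exact in
each degree $k\ge1$.

Since $I_A$ is generated by quadrics, $R_l=Y^{\otimes l}/\sum_j\im E_j$, and
orthogonal projection identifies this space with $\bigcap_j\im P_j$. Thus
the part of degree $k$ is $0\to C_k\to\cdots\to C_0\to0$, where
$$
C_i=\{x\in Y^{\otimes k}: E_jx=x \text{ for } j<i,\ \ P_jx=x\text{ for }j>i\}.
$$
The differential $C_i\to C_{i-1}$ is the restriction of the orthogonal
projection $F_i$ onto $\bigcap_{j\ge i}\im P_j$, where $F_i=1$ for $i\ge k$.
Exactness at $C_k$ and at $C_0$ is clear.

Suppose that exactness fails at $C_i$ with $0<i<k$. Then there is a nonzero
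$x\in C_i$ with $F_ix=0$ that is orthogonal to $F_{i+1}C_{i+1}$. Lemma
\ref{half}, applied to $P_i,\ldots,P_{k-1}$, gives
$\|P_ix\|^2<\frac12\|x\|^2$.

Next, let $z$ be fixed by $E_1,\ldots,E_i$. These commute with $F_{i+2}$, so
$F_{i+2}z\in C_{i+1}$. As $F_{i+1}x=x$, we get
$$
\langle x,z\rangle=\langle x,F_{i+1}z\rangle
=\langle x,F_{i+1}F_{i+2}z\rangle=0 .
$$
Hence Lemma \ref{half} also applies to $E_i,E_{i-1},\ldots,E_1$, and gives
$\|E_ix\|^2<\frac12\|x\|^2$. The two inequalities contradict
$\|P_ix\|^2+\|E_ix\|^2=\|x\|^2$.
\end{proof}

\section{Subconfigurations of the Veronese configuration}

For $\V_d$ itself, the hypothesis of Theorem \ref{criterion} holds with
$1/4$ in place of $1/2$. In this section we use that margin to remove
points.

Let $u\in\V_{kd}$. Take $kd$ distinguishable balls, $u_i$ of which have
colour $i$. Divide them uniformly at random into $k$ ordered groups of size
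$d$, and record the colour vectors of the groups. For $k=2$ we call the
result $(a,b)$ a {\em random halving} of $u$. For $k=3$ we call the result
$(a,b,c)$ a {\em random trisection} of $u$. The symbols $\E$ and $\Pr$ refer
to these experiments. A trisection has the distribution of Section 1 for the
weight $w_0(v)=1/(v_1!\cdots v_n!)$ on $\V_d$. Given $a$, the pair $(b,c)$
is a random halving of $u-a$. For $v\in\V_d$ put
$$
\nu(v)=\binom{2d}{d}\Big/\prod_{i=1}^n\binom{2v_i}{v_i}.
$$

\begin{Lemma}\label{basic}
\begin{itemize}
\item[{\rm (i)}]
For a random halving of any $u\in\V_{2d}$, we have $\Pr[a=v]\le1/\nu(v)$.
\item[{\rm (ii)}]
For a random trisection of any $u\in\V_{3d}$, if $\E[g(a)]=0$, then
$\E[g(a)g(b)]\le\frac14\E[g(a)^2]$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The probability equals
$\binom{2d}{d}^{-1}4^d\prod_i\binom{u_i}{v_i}2^{-u_i}$. Comparing
consecutive terms shows that $\binom{m}{j}2^{-m}$, as a function of $m$, is
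largest at $m=2j$. So the probability is largest for $u=2v$, where it is
$1/\nu(v)$.

(ii) The first two groups form a random edge of the Kneser graph of
$d$-subsets of a $3d$-set. The eigenvalues of its random walk are
$(-1)^j\binom{2d-j}{d-j}/\binom{2d}{d}$ for $0\le j\le d$
\cite[Theorem 9.4.3]{GR}, and $j=0$ belongs to the constants only. The
largest of the others is $(d-1)/(4d-2)<1/4$.
\end{proof}

\begin{Proposition}\label{compare}
Let $(x_v)_{v\in\V_d}$ be nonnegative real numbers, and let
$A=\{v:x_v>0\}$. Assume the following:
\begin{itemize}
\item[{\rm (i)}]
$\E[x_ax_b]\ge3/4$ for a random halving of every $u\in\V_{2d}$;
\item[{\rm (ii)}]
for a random trisection of every $u\in\V_{3d}$ and every $f:\V_d\to\RR$ with
$\E[x_af(a)]=0$, we have
$\E[x_ax_bx_cf(a)f(b)]\le\frac38\,\E[x_af(a)^2]$.
\end{itemize}
Then $kA=\V_{kd}$ for all $k\ge2$, and $I_A$ is generated by quadrics. If
$K$ has characteristic zero, then $K[A]$ is Koszul.
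\end{Proposition}

\begin{proof}
By (i), $2A=\V_{2d}$. In particular, every nonnegative integer vector with
coordinate sum at least $2d$ dominates an element of $A$. Induction gives
$kA=\V_{kd}$ for $k\ge2$.

Give $A$ the weight $w(v)=x_vw_0(v)$. Conditioning on $a$ and using (i), we
find $\E[x_ax_bx_cf(a)^2]\ge\frac34\E[x_af(a)^2]$. Together with (ii), this
shows that $\langle f,T_uf\rangle\le\frac12\langle f,f\rangle$ on a subspace
of codimension one. So $T_u$ has at most one eigenvalue greater than $1/2$,
counted with multiplicity, and that eigenvalue is $1$. By Theorem
\ref{criterion}, only the generation by quadrics remains to be proved.

For this it is enough to show the following for $k\ge3$ and $u\in\V_{kd}$:
any two monomials in the $y_a$ with image $t^u$ are joined by a sequence of
such monomials in which neighbours have a common variable. For $k=3$, this
holds because the eigenvalue $1$ of $T_u$ is simple, so that the Markov
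chain is connected. Let $k\ge4$, and let the two monomials be divisible by
$y_a$ and $y_{a'}$, respectively. The nonnegative vector $u-\max(a,a')$ has
coordinate sum at least $2d$, so it dominates some $c\in A$. Both $u-a-c$
and $u-a'-c$ lie in $\V_{(k-2)d}=(k-2)A$. Hence we can pass from the first
monomial to one divisible by $y_ay_c$, then to one divisible by $y_{a'}y_c$,
and then to the second.
\end{proof}

We come to the first main theorem. It places no restriction on $n$ or $d$.

\begin{Theorem}\label{dense}
Let $A\subset\V_d$. Suppose that $\Pr[a\notin A]\le1/8$ for a random halving
$(a,b)$ of every $u\in\V_{2d}$. Then $I_A$ is generated by quadrics, and
$K[A]$ is Koszul if $K$ has characteristic zero.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{compare} to the indicator function $x$ of $A$.
Condition (i) holds since $1-2/8=3/4$. For (ii), put $g(v)=x_vf(v)$. By
Lemma \ref{basic} (ii), the inequality $2|g(a)g(b)|\le g(a)^2+g(b)^2$, and
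symmetry,
\begin{align*}
\E[x_cg(a)g(b)]&=\E[g(a)g(b)]-\E[(1-x_c)g(a)g(b)]\\
&\le\tfrac14\E[g(a)^2]+\E[(1-x_c)g(a)^2].
\end{align*}
Given $a$, the probability that $c\notin A$ is at most $1/8$. So the right
side is at most $\frac38\E[g(a)^2]=\frac38\E[x_af(a)^2]$.
\end{proof}

If the points are removed at random, much more can be removed. We need the
matrix Bernstein inequality \cite[Theorem 1.4]{Tro}. Let $Z_1,Z_2,\ldots$ be
finitely many independent random self-adjoint operators of mean zero on a
space of dimension at most $N$. Suppose that $\|Z_i\|\le\rho$ always, and
that the sum of the means of the $Z_i^2$ has norm at most $\sigma^2$. Then,
for $t>0$, the largest eigenvalue of $\sum Z_i$ exceeds $t$ with probability
at most
\begin{equation}\label{bernstein}
N\exp\big(-t^2/(2\sigma^2+\rho t)\big).
\end{equation}

\begin{Theorem}\label{random}
Let $0<p\le1$ and $N=|\V_{3d}|$. Let $A_0\subset\V_d$ contain every $v$ with
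$$
\nu(v)<10^6\,p^{-3}(\log N)^2 .
$$
Form $A$ by adding to $A_0$ each other point of $\V_d$ independently with
probability $p$. Then, with probability at least $1-1/N$, we have
$2A=\V_{2d}$, the ideal $I_A$ is generated by quadrics, and $K[A]$ is Koszul
for every field $K$ of characteristic zero.
\end{Theorem}

\begin{proof}
Put $x_v=1$ on $A_0$, $x_v=1/p$ on $A\setminus A_0$, and $x_v=0$ elsewhere.
The variables $x_v-1$ are independent, have mean zero, and vanish on $A_0$.
Their absolute values and their variances are at most $1/p$. Put $L=\log N$
and $q=10^{-6}p^3L^{-2}$. By Lemma \ref{basic} (i), a given $v\notin A_0$ is
the first part of a random halving with probability at most $q$. We verify
the hypotheses of Proposition \ref{compare}.

\smallskip
\noindent{\bf Step 1.} (Halvings.)
Fix $u\in\V_{2d}$. Then $\E[x_ax_b]=\sum\pi_{vv'}x_vx_{v'}$, where the sum
is over the unordered pairs with $v+v'=u$, and $\pi_{vv'}$ is the
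probability of the pair. Distinct pairs are disjoint, so the terms are
independent. Each $x_vx_{v'}$ has mean at least $1$, is at most $p^{-2}$,
and has second moment at most $p^{-3}$; this includes the case $v=v'$. A
nonconstant term has $\pi_{vv'}\le2q$. Apply (\ref{bernstein}) to the
negatives of the centred terms, with $\rho=2q/p^2$, $\sigma^2=2q/p^3$ and
$t=1/4$. It shows that $\E[x_ax_b]\ge3/4$, except with probability at most
$N\exp(-p^3/(80q))$.

\smallskip
\noindent{\bf Step 2.} (The first two parts of a trisection.)
Fix $u\in\V_{3d}$. Let $H$ be the space of functions on
$\{v\in\V_d:v\le u\}$ with the inner product $\E[f(a)g(a)]$. Let $e_v$ be
the unit vector proportional to the indicator function of $v$. Let $T$ be
the operator $T_u$ for $(\V_d,w_0)$. Let $G$ be obtained from $T$ by
replacing the eigenvalue $1$ and all negative eigenvalues by $0$. By Lemma
\ref{basic} (ii), $0\le G\le1/4$, and
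$\langle g,Tg\rangle\le\langle g,Gg\rangle$ whenever $\E[g(a)]=0$.

Let $X$ denote multiplication by $x$, and put
$Y_v=G^{1/2}e_ve_v^*G^{1/2}$. Then $\sum_vY_v=G$ and
$$
G^{1/2}XG^{1/2}=G+\sum_{v\notin A_0}(x_v-1)Y_v .
$$
For $v\notin A_0$, the number $\|Te_v\|^2=\langle T^2e_v,e_v\rangle$ is the
probability that the chain $T$ returns to $v$ in two steps. It is at most
$q$, since every transition probability into $v$ is. Hence
$$
\|Y_v\|=\langle Ge_v,e_v\rangle\le\|Ge_v\|\le\|Te_v\|\le\sqrt q ,
$$
and $\sum_{v\notin A_0}Y_v^2\le\sqrt q\,G$. Apply (\ref{bernstein}) with
$\rho=\sqrt q/p$, $\sigma^2=\sqrt q/(4p)$ and $t=1/16$. Except with
probability at most $N\exp(-p/(144\sqrt q))$, we obtain
\begin{equation}\label{first}
\|X^{1/2}GX^{1/2}\|=\|G^{1/2}XG^{1/2}\|\le\tfrac5{16}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} (The third part.)
Define self-adjoint operators $M_v$ on $H$ by
$\langle g,M_vg'\rangle=\E[1_{c=v}\,g(a)g'(b)]$. Explicitly,
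$$
(M_vg)(z)=\Pr[c=v\mid a=z]\;g(u-z-v),
$$
which is read as zero if the probability vanishes. Thus $M_v^2$ is
multiplication by the function
$\Pr[c=v\mid a=z]\cdot\Pr[c=v\mid a=u-z-v]$ of $z$. It follows that
$\|M_v\|\le q$ for $v\notin A_0$, and that $\sum_{v\notin A_0}M_v^2\le q$.
Put $\Theta=\sum_v(x_v-1)M_v$, and apply (\ref{bernstein}) with
$\rho=\sigma^2=q/p$ and $t=p/16$. Except with probability at most
$N\exp(-p^3/(768q))$, we obtain
\begin{equation}\label{second}
\Theta\le p/16 .
\end{equation}

\smallskip
\noindent{\bf Step 4.} (Conclusion.)
By the choice of $q$, each of the three exceptional probabilities is at most
$Ne^{-4L}=N^{-3}$. There are at most $3N$ exceptional events, so with
probability at least $1-1/N$ none occurs. In that case condition (i) of
Proposition \ref{compare} holds by Step 1. For (ii), let $\E[x_af(a)]=0$,
and put $g=Xf$ and $h=X^{1/2}f$. Then $\|g\|^2\le\|h\|^2/p$. So
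(\ref{first}) and (\ref{second}) give
$$
\E[x_ax_bx_cf(a)f(b)]=\langle g,Tg\rangle+\langle g,\Theta g\rangle
\le\tfrac5{16}\|h\|^2+\tfrac1{16}\|h\|^2=\tfrac38\E[x_af(a)^2],
$$
as required.
\end{proof}

\section{Projections of Veronese varieties and examples}

Some set $A_0$ of compulsory points cannot be avoided in Theorem
\ref{random}. Indeed, $2A=\V_{2d}$ forces $A$ to contain the vertices of
$\V_d$ and their neighbours. For fixed $n$, however, $A_0$ can be taken very
small.

\begin{Corollary}\label{almostall}
Fix $n\ge2$ and $0<p\le1$. There is a constant $C$ such that, for all
$d\ge2$, Theorem \ref{random} applies to
$$
A_0=\{v\in\V_d:\ \max_iv_i\ge d-C(\log d)^4\},
$$
a set of $O((\log d)^{4(n-1)})$ points. In particular, for $p=1/2$, all but
a fraction $1/|\V_{3d}|$ of the sets $A$ with $A_0\subset A\subset\V_d$ have
a Koszul toric ring in characteristic zero.
\end{Corollary}

\begin{proof}
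Let $\beta_j=\binom{2j}{j}4^{-j}$, so that
$\nu(v)=\beta_d/\prod_i\beta_{v_i}$. We have $\beta_0=1$, and
$1/(2\sqrt j)\le\beta_j\le1/\sqrt j$ for $j\ge1$. Suppose that
$v_1\ge v_2\ge\cdots\ge v_n$. Then $v_1\ge d/n$ and $v_2\ge(d-v_1)/n$, so
$$
\nu(v)\ge\frac{\sqrt{v_1v_2}}{2\sqrt d}\ge\frac{\sqrt{d-v_1}}{2n}.
$$
Also $N\le(3d+1)^n\le d^{3n}$. Hence $\nu(v)\ge10^6p^{-3}(\log N)^2$ outside
$A_0$, once $C$ is large in terms of $n$ and $p$.
\end{proof}

Next we pass to projections that need not be monomial. A property holds for
a {\em very general} point of a complex variety if it holds outside a
countable union of proper closed subsets.

\begin{Corollary}\label{general}
Fix $n\ge2$ and $0<\varepsilon<1$, and let $S=\CC[t_1,\ldots,t_n]$. If $d$
is large enough and $\varepsilon\dim S_d\le m\le\dim S_d$, then a very
general $m$-dimensional subspace of $S_d$ generates a Koszul algebra.
\end{Corollary}

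\begin{proof}
Take $p=\varepsilon/4$ in Corollary \ref{almostall}. By Markov's inequality,
$|A\setminus A_0|\le\frac\varepsilon2|\V_d|$ with probability at least
$1/2$. So for large $d$ there is a set $A$ with $|A|\le m$ and
$2A=\V_{2d}$ such that $\CC[A]$ is Koszul.

Enlarge $A$ to a set $A'\subset\V_d$ of size $m$. Give weight $1$ to the new
variables $z$ and weight $0$ to the old ones. Since $2A=\V_{2d}$, the
initial ideal of $I_{A'}$ for this weight contains $I_A$ and every quadratic
monomial involving a new variable. The quotient by these elements is the
fibre product of $\CC[A]$ and $\CC[z]/(z)^2$ over $\CC$. It has the same
Hilbert function as $\CC[A']$, so these elements generate the initial ideal.
Such a fibre product of Koszul algebras is Koszul \cite[Chapter 3]{PP}, and
the Betti numbers of the residue field cannot drop on passing to an initial
ideal. Hence $\CC[A']$ is Koszul.

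The subspaces $U$ with $U^2=S_{2d}$ form an open subset of the Grassmannian,
and they satisfy $U^k=S_{kd}$ for all $k\ge2$. On this subset, each graded
piece of the bar complex of $\CC[U]$ is a complex of vector bundles. So the
vanishing of ${\rm Tor}_i^{\CC[U]}(\CC,\CC)_j$ is an open condition. For
$i\ne j$ it is satisfied by the span of the monomials $t^a$ with $a\in A'$.
\end{proof}

We close with three applications of Theorem \ref{dense}, each valid for
every $n$. The field has characteristic zero.

\begin{Example}
By Lemma \ref{basic} (i), the ring $K[\V_d\setminus B]$ is Koszul whenever
$\sum_{v\in B}1/\nu(v)\le1/8$. For instance, $B$ may be any set of at most
$\binom{2d}{d}2^{-d-3}$ squarefree monomials.
\end{Example}

\begin{Example}
Let $d\ge6$, and divide the variables into $d$ classes. Let $B$ be an
arbitrary set of monomials that have one variable from each class, that is,
an arbitrary $d$-partite $d$-uniform hypergraph. Merging the colours within
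each class and using Lemma \ref{basic} (i), we get
$\Pr[a\in B]\le2^d/\binom{2d}{d}<1/8$. Thus $K[\V_d\setminus B]$ is Koszul.
For fixed $d$ and $n\to\infty$, the set $B$ can be a positive proportion of
$\V_d$.
\end{Example}

\begin{Example}
Let $d\ge15$, and let $B$ be a set of squarefree monomials, no two of which
differ by the exchange of one variable. An instance is the set of nonbases
of a sparse paving matroid of rank $d$. The first part of a random halving
can be obtained by drawing $d+1$ balls and discarding one of them. At most
one member of $B$ divides the monomial drawn, and at most two choices of the
discarded ball produce that member. Hence $\Pr[a\in B]\le2/(d+1)\le1/8$, and
$K[\V_d\setminus B]$ is Koszul.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BCLLM}
S. Backman, N. Cheung, M. Laso\'n, G. Liu and M. Micha{\l}ek,
The Gr\"obner version of White's conjecture is false, arXiv:2606.13960.

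\bibitem{Cav}
G. Caviglia, The pinched Veronese is Koszul,
{\it J. Algebraic Combin.} {\bf 30} (2009), 539--548.

\bibitem{CC}
G. Caviglia and A. Conca, Koszul property of projections of the Veronese
cubic surface, {\it Adv. Math.} {\bf 234} (2013), 404--413.

\bibitem{CHTV}
A. Conca, J. Herzog, N. V. Trung and G. Valla, Diagonal subalgebras of
bigraded algebras and embeddings of blow-ups of projective spaces,
{\it Amer. J. Math.} {\bf 119} (1997), 859--901.

\bibitem{DFMR}
J. A. De Loera, L. Ferroni, S. Morales and J. Rambau, There are matroid
toric ideals without quadratic Gr\"obner bases, arXiv:2606.11014.

\bibitem{DJ}
J. Dymara and T. Januszkiewicz, Cohomology of buildings and their
automorphism groups, {\it Invent. Math.} {\bf 150} (2002), 579--627.

\bibitem{Gar}
H. Garland, $p$-adic curvature and the cohomology of discrete subgroups of
$p$-adic groups, {\it Ann. of Math.} {\bf 97} (1973), 375--423.

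\bibitem{GR}
C. Godsil and G. Royle, {\it Algebraic Graph Theory}, Springer, 2001.

\bibitem{GO}
Z. Grinbaum-Reizes and I. Oppenheim, Curvature criterion for vanishing of
group cohomology, {\it Groups Geom. Dyn.} {\bf 16} (2022).

\bibitem{Kas}
M. Kassabov, Subspace arrangements and property T,
{\it Groups Geom. Dyn.} {\bf 5} (2011), 445--477.

\bibitem{OH99}
H. Ohsugi and T. Hibi, Toric ideals generated by quadratic binomials,
{\it J. Algebra} {\bf 218} (1999), 509--527.

\bibitem{OH17}
H. Ohsugi and T. Hibi, A Gr\"obner basis characterization for chordal
comparability graphs, {\it European J. Combin.} {\bf 59} (2017), 122--128.

\bibitem{PP}
A. Polishchuk and L. Positselski, {\it Quadratic Algebras},
Amer. Math. Soc., 2005.

\bibitem{Stu}
B. Sturmfels, {\it Gr\"obner Bases and Convex Polytopes},
Amer. Math. Soc., 1996.

\bibitem{Tan}
M. Tancer, Shellability of the higher pinched Veronese posets,
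{\it J. Algebraic Combin.} {\bf 40} (2014), 711--742.

\bibitem{Tro}
J. A. Tropp, User-friendly tail bounds for sums of random matrices,
{\it Found. Comput. Math.} {\bf 12} (2012), 389--434.

\bibitem{Vu}
T. Vu, The Koszul property of pinched Veronese varieties, arXiv:1309.3033.

\end{thebibliography}

\end{document}
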